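\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}\newcommand{\p}{\partial}
\newcommand{\lsim}{\lesssim}\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}

\title[A short proof of KAM for NLS]
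{A Short Proof of the KAM Theorem for the Non-Linear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Eliasson and Kuksin on reducible,
linearly stable invariant tori for the equation
$$
-i\dot u=-\Delta u+V*u+\ep\,\p_{\bar u}F(x,u,\bar u),\qquad x\in\T^d,
$$
in any dimension $d$. The iteration is an ordinary Newton scheme in one
Sobolev space, and it estimates only sup-norms of vector fields. It
propagates neither a T\"oplitz property nor any decay of matrix elements.
The infinitely many second Melnikov conditions are verified at each step
from the original equation, whose linearization acts by multiplication.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

This paper is about the equation
\begin{equation}\label{nls}
-i\dot u=-\Delta u+V*u+\ep\,\p_{\bar u}F(x,u,\bar u),\qquad x\in\T^d .
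\end{equation}
Here $V$ is analytic, its Fourier coefficients $\hat V(a)$ are real, and
$F$ is real analytic in $(x,\Re u,\Im u)$. Changing the sign of $F$ if
necessary, we take $\ep\ge0$.

\medskip
{\it The Hamiltonian.} Fix a finite set $\cA\subset\Z^d$ and actions
$p_a>0$, $a\in\cA$. Put $\cL=\Z^d\setminus\cA$ and $e_a=e^{i\ip{a,x}}$. We
use the coordinates
$$
u=\Gamma(\ph,r,z)=\sum_{a\in\cA}\sqrt{p_a+r_a}\,e^{i\ph_a}e_a
+\sum_{a\in\cL}z_ae_a ,
$$
and write $z=(\xi+i\eta)/\sqrt2$, $\zeta=(\xi,\eta)$. A Hamiltonian $H$ has
the vector field $X_H=(\p_rH,-\p_\ph H,i\p_{\bar z}H)$, and \eqref{nls}
corresponds to $H=h_\om+\ep f$, where
$$
h_\om=\ip{\om,r}+\sum_{a\in\cL}\Omega_az_a\bar z_a,\qquad
f=\int_{\T^d}F(x,u,\bar u)\,dx .
$$
The frequencies $\om_a=|a|^2+\hat V(a)$, $a\in\cA$, are parameters. They
range over a measurable set $U\subset\{|\om|\le C\}$. The frequencies
$\Omega_a=|a|^2+\hat V(a)$, $a\in\cL$, are fixed, and we assume that for
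some $C'>0$ and all $a,b\in\cL$
\begin{equation}\label{gap}
|\Omega_a|\ge C',\quad |\Omega_a+\Omega_b|\ge C',\quad
|\Omega_a-\Omega_b|\ge C'\ \text{ if }|a|\ne|b| .
\end{equation}

Let $m>d/2$ be such that $h_\om$ is analytic on the Sobolev space $H^m$.
(This means $m\ge1$, which is automatic for $d\ge2$.) Let
$\cO(\sigma,\rho,\mu)$ be the set of complex $(\ph,r,\zeta)$ with
$$
|\Im\ph|<\rho,\quad |r|<\mu,\quad
\|\zeta\|_m^2=\sum_{a\in\cL}(|\xi_a|^2+|\eta_a|^2)\ip a^{2m}<\sigma^2 ,
$$
where $\ip a=\max(|a|,1)$. We fix $\sigma,\rho$ and $\mu<\min p_a$ so that
the corresponding values of $(x,u(x),\bar u(x))$ stay in a compact part of
the complex domain of $F$. Since $m>d/2$, the vector field $X_f$ is then
holomorphic and bounded on $\cO(\sigma,\rho,\mu)$.

We shall prove the main theorem of \cite{EK10}.

\begin{Main}[Eliasson--Kuksin]\label{tA}
There is an $\alpha=\alpha(d,\#\cA)>0$ such that, for all small $\ep$,
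there is a set $U'\subset U$ with
$$\Leb(U\setminus U')\le\mathrm{const}\cdot\ep^\alpha$$
on which the following holds. For each $\om\in U'$ there are a vector
$\om'$ and a real analytic symplectic diffeomorphism $\Phi$ of
$\cO(\frac\sigma2,\frac\rho2,\frac\mu2)$ into $\cO(\sigma,\rho,\mu)$ such
that, up to a constant,
$$
(h_{\om'}+\ep f)\circ\Phi=\ip{\om,r}+\tfrac12\ip{\xi,Q_1\xi}
+\ip{\xi,Q_2\eta}+\tfrac12\ip{\eta,Q_1\eta}+\ep f' .
$$
Here $f'=O(|r|^2+|r|\|\zeta\|_m+\|\zeta\|_m^3)$, and $Q_1+iQ_2$ is Hermitian
and block diagonal over the finite sets $\{a\in\cL:|a|^2=n\}$. Moreover
$$
\|\Phi_\zeta-\zeta\|_m+|\Phi_\ph-\ph|+|\Phi_r-r|\le\beta\ep,\qquad
|\om'-\id|_{C^1(U')}\le\mathrm{const}\cdot\ep .
$$
The constants depend only on the data fixed above, except that $\beta$
depends on the whole potential $V$, and so also on $\om$. It does not
depend on $\ep$.
\end{Main}

The dependence of $\beta$ on $\om$ is displayed in
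\cite[Theorem 7.1]{EK10}, and it cannot be avoided (Section \ref{ss63}).
Uniformly on $U'$ we obtain $\Phi-\id=O(\ep^{9/10})$.

The image of $\{r=\zeta=0\}$ under $\Phi$ is an invariant torus with
frequency vector $\om$ and zero Lyapunov exponents. The non-resonance
condition needed to reduce the full linearized equation to constant
coefficients holds on all of $U'$, see \eqref{limit}.

\medskip
{\it The small divisors.} Each step of the iteration produces a normal form
whose normal frequencies are numbers $n+\lambda$, with $n$ an integer and
$\lambda$ an eigenvalue of a bounded Hermitian operator $G$. The next step
requires lower bounds for
$$|\ip{k,\om}+n_1-n_2+\lambda_1-\lambda_2| .$$
For each $k$ these are infinitely many conditions. In \cite{EK10} they are
reduced to finitely many by the T\"oplitz-Lipschitz property, an asymptotic
translation invariance of matrices. That property has to be carried through
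products, Poisson brackets, flows, compositions and homological equations.
It relies on exponential decay off the diagonal, and this decay is lost so
fast that a second iteration has to be nested inside the first.

We carry no such structure. We use only that the current normal form is
conjugate to \eqref{nls} up to a small error. The argument has three parts.
\begin{itemize}
\item[(a)] The conjugacy turns a high-frequency eigenvector of $G$ into an
approximate eigenvector of the linearization of \eqref{nls}. There the
perturbation is a multiplication operator, so it is exactly translation
invariant in Fourier space.
\item[(b)] Near a sphere $|a|^2=n$ this linearization splits into blocks.
Most of them are translates of blocks from a short list. We translate the
approximate eigenvector and go back through the conjugacy. It follows that
the spectral measures of a few fixed vectors $e_b$ have total mass at least
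$\frac14$ near the eigenvalue.
\item[(c)] On average over the parameter, these few spectral measures give
little mass to the resonances.
\end{itemize}
This bounds all the divisors, however far apart the two modes are in
$\Z^d$. The homological equation can therefore be solved in operator norm
by one integral, and the iteration is the same as in finite dimension.

The proof is self-contained, apart from Cauchy estimates, the spectral
theorem and the usual product and composition estimates in $H^s$, $s>d/2$.
It uses the form of equation \eqref{nls}, and we make no claim about the
abstract T\"oplitz-Lipschitz Hamiltonians through which Theorem \ref{tA} is
obtained in \cite{EK10}. On the other hand, it needs only that
$\hat V(a)=O(\ip a^{-2})$ and that the dependence of $F$ on $x$ is smooth.

\medskip
{\it Some references.} Quasi-periodic solutions for $d\ge2$ were first
constructed by Bourgain \cite{Bo98,Bo05}; see also \cite{BB13}. His method
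works with the linearization of the original equation, as we do in (a), but
it does not give reducibility. Variants of the T\"oplitz-Lipschitz property
were developed in \cite{GXY11,PX13,PP15} for equations which conserve
momentum. The case of $x$-dependent $F$ is revisited in \cite{HSY21}, on
the basis of the estimates of \cite{EK10}. These four papers all propagate
a T\"oplitz-type property through the iteration.

The closest to ours is the work of Procesi and Xu \cite{PX13}. From it we
take the idea of finding a gap in the sizes of the products $\ip{a,c}$ and
of testing one representative of each affine subspace, with a threshold
adapted to the gap. Decompositions of the lattice like the one in Section
\ref{s3} are also familiar from \cite{Bo98,EK10} and from the spectral
theory of periodic operators \cite{Pa08,BLM20}. The integral in Section
\ref{s5} is a version of the solution of Sylvester's equation by Bhatia,
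Davis and McIntosh \cite{BDM83}. The KAM step is Kolmogorov's, in the form
used in \cite{EGK16,HSY21}. Part (c) is spectral averaging, a standard tool
for random operators (see \cite{CHK07}). We prove the version that we need,
in which the dependence on the parameter is only Lipschitz.

\medskip
{\it Description of the paper.} Part I contains (a), in Section \ref{s2},
and the lattice geometry for (b), in Section \ref{s3}. In Part II we
estimate the small divisors (Section \ref{s4}) and solve the homological
equation (Section \ref{s5}). Part III contains the iteration. The averaging
lemma is in the appendix.

\medskip
{\it Notations.} Tori carry their normalized measure, and functions on
$\T^d$ are identified with their Fourier sequences. Integer vectors have
the Euclidean norm. We write $\Lambda=-\Delta=\operatorname{diag}(|a|^2)$,
$\hat V=\operatorname{diag}(\hat V(a))$ and
$$E_n=\operatorname{span}_{\mathbb C}\{e_a:a\in\cL,\ |a|^2=n\}.$$
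Without an index, $\|\cdot\|$ is an $\ell^2$-norm, an $L^2$-norm or the
corresponding operator norm. The spectral projection of $G$ onto an
interval $I$ is $\one_I(G)$.

We put $\cO_\theta=\cO(\theta\sigma,\theta\rho,\theta\mu)$ and give tangent
vectors the norm $\max(|\ph|/\rho,|r|/\mu,\|\zeta\|_m/\sigma)$, denoted
$|\cdot|$. Hamiltonians are considered modulo constants. Give $r$ degree
$2$ and $\zeta$ degree $1$. The {\it jet} $Jg$ of $g$ is the part of degree
$\le2$ of its Taylor series at $r=\zeta=0$, and $J_Kg$ is the sum of the
Fourier modes $|k|\le K$ (in $\ph$) of $Jg$.

We fix the exponents
$$\tau_0=4(6d^2+\#\cA+3),\qquad \tau=(\tau_0+1)^{4d+4}.$$
The constants in $\lsim$ and $O(\cdot)$ depend only on the fixed data.
Everywhere $\ep$ is small and $K$ is large in terms of these data.

\bigskip\bigskip
\centerline{PART I. THE LINEARIZED EQUATION}
\bigskip

In this part we compare a normal form with the linearization of
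\eqref{nls}, and we describe the blocks of that linearization. The
frequency parameter in the original Hamiltonian is from now on called $w$.
In the end it will be $\om'$.

\section{Normal forms and the linearized equation}\label{s2}

\subsection{Normal forms}
A {\it normal form} is a family of Hamiltonians
$$h=\ip{\om(w),r}+\ip{(\Lambda+G(w))z,z},\qquad w\in\R^\cA,$$
where $G(w)$ is a bounded Hermitian operator on $\ell^2(\cL)$ which
preserves every $E_n$, and
\begin{equation}\label{nf}
|\om-\id|_{C^1(\R^\cA)}+\|G-\hat V\|_{C^1(\R^\cA)}\le\sqrt\ep .
\end{equation}
An operator which preserves every $E_n$ commutes with the Sobolev weights.
So it has the same norm in $\ell^2$ and in $H^m$.

We say that $h$ is {\it $\nu$-conjugate at $w$} if $|w|\le C+1$ and there
is a real analytic symplectic map $\Phi:\cO_{3/4}\to\cO_1$ such that, for
this value of $w$ and on $\cO_{3/4}$,
\begin{equation}\label{conj}
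\begin{gathered}
(h_w+\ep f)\circ\Phi=h+g,\\
|\Phi-\id|\le\sqrt\ep,\qquad |X_g|\le1,\qquad |X_{Jg}|\le\nu .
\end{gathered}
\end{equation}
Nothing is assumed about the dependence of $\Phi$ and $g$ on $w$.

\subsection{An approximate intertwining}
Let $K\le N\le K^\tau$. For an integer $n\ge2N$ consider the {\it shell}
$$\Sigma_n=\{a\in\Z^d:\ \big||a|^2-n\big|\le N\}\subset\cL,$$
and let $\Pi_n$ be the projection onto $\ell^2(\Sigma_n)$. We regard $E_n$
as a space of constant functions in $L^2(\T^\cA;\ell^2(\Sigma_n))$, and we
write $D=-i\ip{\om(w),\p_\ph}$.

\begin{Prop}\label{p21}
Let $h$ be $K^{-\tau}$-conjugate at $w$. Then there is a smooth real
function $A_K(\ph,x)$, containing only the modes $|a|\le K$ in $x$, with
the following property. For every $n\ge2N$ there is a linear map
$P_n:E_n\to C^\infty(\T^\cA;\ell^2(\Sigma_n))$ such that
\begin{equation}\label{inter}
\|P_n-\id\|\lsim\sqrt\ep,\qquad \|\cK_nP_n-P_nG\|\lsim N^{-1},
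\end{equation}
where $\cK_n$ is the symmetric operator
$$\cK_n=\Lambda-n-D+\ep\,\Pi_nA_K\Pi_n\quad\text{in }
L^2(\T^\cA;\ell^2(\Sigma_n)).$$
\end{Prop}

\begin{proof}
Put $\nu=K^{-\tau}\le N^{-1}$ and $\Psi=\Gamma\circ\Phi$. By Cauchy
estimates, $d\Phi=\id+O(\sqrt\ep)$ on $\cO_{2/3}$, and each derivative of
$\Psi$ is bounded there. At real points $d\Psi$ is a symplectic isomorphism
onto $H^m$. Differentiating \eqref{conj} we therefore get, at real points
with $z\in E_n$,
\begin{equation}\label{vf}
-i\,d\Psi\cdot X_{h+g}=(\Lambda+\hat V)\Psi+\ep F_{\bar u}(x,\Psi,\bar\Psi).
\end{equation}
Here $\hat V(a)=w_a-|a|^2$ for $a\in\cA$. Both sides are analytic functions
with values in $H^{m-2}$. Until the last paragraph of the proof, all
$O(\cdot)$ refer to the $H^m$-norm, also on $E_n$, and are uniform in real
$\ph$.

\smallskip
{\it 1. The torus is almost smooth.} Let $u(\ph)=\Psi(\ph,0,0)$. The field
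$X_{g-Jg}$ vanishes at $r=z=0$, so \eqref{vf} gives
\begin{equation}\label{torus}
Du=(\Lambda+\hat V)u+\ep F_{\bar u}(x,u,\bar u)+O(\nu).
\end{equation}
By Cauchy estimates each $\ph$-derivative of the error is also $O(\nu)$. In
particular
\begin{equation}\label{du}
\Lambda\p_\ph u=O(1).
\end{equation}
Only real points occur from now on. We may therefore cut $F$ off away from
the values that $\Gamma$ takes at the real points of $\cO_1$, and assume
that it is smooth with compact support. Define $u_0=u$ and
$$u_{j+1}=(1+\Lambda)^{-1}
\big(u_j+Du_j-\hat Vu_j-\ep F_{\bar u}(x,u_j,\bar u_j)\big).$$
By \eqref{torus}, $u$ is a fixed point of this recursion up to $O(\nu)$. For
$s>d/2$, composition with a smooth function is a smooth map of $H^s$ whose
derivatives are bounded on bounded sets. So by induction on $j\le\tau$,
$u_j$ is bounded in $H^{m+2j}$ and $u_j-u=O(\nu)$, and the same holds for
each $\ph$-derivative. Put
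$$A=F_{u\bar u}(x,u,\bar u),\qquad B=F_{\bar u\bar u}(x,u,\bar u),$$
and let $A_K$ be the sum of the modes $|a|\le K$ of the real function
$F_{u\bar u}(x,u_\tau,\bar u_\tau)$. Then
\begin{equation}\label{AK}
A-A_K=O(\nu+K^{-2\tau})=O(N^{-1}).
\end{equation}

\smallskip
{\it 2. Linearization.} Let $Z(\ph):E_n\to H^m$ be the differential of
$\Psi$ with respect to $z$ at $(\ph,0,0)$. It is real-linear, and
$Z=\id+O(\sqrt\ep)$. At this point the differential of $X_{g-Jg}$ with
respect to $z$ has only a $\ph$-component, which is $O(1)$. So the
differential of \eqref{vf} is
$$DZ-iZ\,i(n+G)=(\Lambda+\hat V+\ep A)Z+\ep B\bar Z+R,$$
where
$$Rz=\sum_{a\in\cA}b_a(\ph,z)\,\p_{\ph_a}u+O(\nu\|z\|_m)$$
and the $b_a(\ph,\cdot)$ are real-linear scalar functions of norm $O(1)$.
Write $Z=Z_++Z_-$ with $Z_+$ complex-linear and $Z_-$ antilinear, that is
$Z_\pm z=\frac12(Zz\mp iZ(iz))$. Split $R$ in the same way. Then
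\begin{equation}\label{pm}
DZ_\pm\pm Z_\pm(n+G)=(\Lambda+\hat V+\ep A)Z_\pm
+\ep B\overline{Z_\mp}+R_\pm .
\end{equation}

\smallskip
{\it 3. Restriction to the shell.} All terms of \eqref{pm} other than
$nZ_\pm$ and $\Lambda Z_\pm$ are $O(1)$. Hence $(\Lambda\mp n)Z_\pm=O(1)$,
and so
$$Z_-=O(N^{-1}),\qquad (1-\Pi_n)Z_+=O(N^{-1}).$$
On $\Sigma_n$ we have $|a|^2\ge N$. Hence $\Pi_n\hat V=O(N^{-1})$ and, by
\eqref{du}, $\Pi_nR_+=O(N^{-1})$. Put $P_n=\Pi_nZ_+$. Applying $\Pi_n$ to
the equation for $Z_+$ and using \eqref{AK}, we get
$$\cK_nP_n-P_nG=O(N^{-1}),\qquad P_n=\id+O(\sqrt\ep).$$

Finally, $n/2\le|a|^2\le3n/2$ on $\Sigma_n$. For maps from $E_n$ to
$\ell^2(\Sigma_n)$ the operator norms in $H^m$ and in $\ell^2$ are thus
equivalent, uniformly in $n$. This gives \eqref{inter}.
\end{proof}

\section{Decomposition of the shells}\label{s3}

\subsection{Scales}
Define
$$M_0=K,\qquad N_l=M_l^{\tau_0},\qquad M_{l+1}=2N_l
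\qquad(0\le l<4d+4).$$
Then $K\le N_l\le K^\tau$. For $a\in\Z^d$ let
$$Y_l(a)=\operatorname{span}_\R
\{c\in\Z^d:\ |c|\le K,\ |\ip{a,c}|\le M_l\}.$$
We call $a$ {\it $l$-regular} if $Y_l(a)=Y_{l+1}(a)$ and
$|a|^2\notin(M_l,M_{l+1})$. The spaces $Y_l(a)\subset\R^d$ increase with
$l$. Therefore
\begin{equation}\label{few}
\text{each $a$ is $l$-regular for all but at most $d+1$ values of $l$.}
\end{equation}

\subsection{Blocks}
Fix $l$, write $M=M_l$ and $N=N_l$, and consider the shells $\Sigma_n$,
$n\ge2N$, for this $N$. Join two points of $\Sigma_n$ if their distance is
$\le K$. The connected components are the {\it blocks} of $\Sigma_n$. The
operator $\cK_n$ does not couple different blocks. A block of $\Sigma_n$ is
{\it regular} if it contains an $l$-regular point $a$ with $|a|^2=n$.

\begin{Prop}\label{p31}
There is a set $\cB_l\subset\cL$, depending only on $K$ and $l$, with
$$\#\cB_l\lsim M^{3d^2},\qquad \cB_l\supset\{a\in\cL:|a|^2\le M\},$$
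and with the following property. For every regular block
$S\subset\Sigma_n$, $n\ge2N$, there are $n'\ge2N$ and $c\in\Z^d$ such that
\begin{itemize}
\item[(i)] $S+c$ is a block of $\Sigma_{n'}$;
\item[(ii)] $|b+c|^2-n'=|b|^2-n$ for all $b\in S$;
\item[(iii)] $b+c\in\cB_l$ for all $b\in S$ with $|b|^2=n$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $a$ be $l$-regular with $n=|a|^2\ge2N$. Let $S(a)$ be its block and
$Y=Y_l(a)$, and denote by $b_Y$ the orthogonal projection of $b$ to $Y$.
Choose a basis $(c_j)$ of $Y$ among the vectors which define $Y_l(a)$. The
list of the vectors $c_j$ and the integers $\ip{a,c_j}$ is the {\it type}
of $a$. It determines $Y$ and $a_Y$. The number of types is
$\lsim(K^dM)^d\le M^{2d^2}$.

The Gram matrix of the $c_j$ has determinant $\ge1$ and entries of size
$\le K^2$. Its inverse is therefore $O(K^{2d-2})$, and
$$|a_Y|\lsim K^{d-1}M\le M^d .$$
In particular $|a_Y|^2\le N$. Note also that
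\begin{equation}\label{pyth}
|b|^2-|a|^2=|b_Y|^2-|a_Y|^2\qquad\text{for } b\in a+Y .
\end{equation}

We claim that $S(a)\subset a+Y$. Let $b\in\Sigma_n\cap(a+Y)$. By
\eqref{pyth}, $|b-a|\le|b_Y|+|a_Y|\le3\sqrt N$. If $b+v\in\Sigma_n$ and
$|v|\le K$, then $|2\ip{b,v}+|v|^2|\le2N$. Hence
$$|\ip{a,v}|\le N+K^2+3K\sqrt N\le M_{l+1},$$
and $v\in Y_{l+1}(a)=Y$. The claim follows by induction along paths
starting at $a$.

Choose one representative $a'$ of each type that occurs. If $a$ has the
type of $a'$, then $c=a'-a$ is orthogonal to $Y$. So (ii) holds on all of
$a+Y$, with $n'=|a'|^2$, and translation by $c$ maps $\Sigma_n\cap(a+Y)$
onto $\Sigma_{n'}\cap(a'+Y)$. The claim, applied to both $a$ and $a'$, now
gives $S(a)+c=S(a')$.

Let $\cB_l$ consist of the points of $\cL$ with $|b|^2\le M$ and, for each
representative $a'$, of the points $b\in S(a')$ with $|b|=|a'|$. Then (iii)
holds. By \eqref{pyth} the latter points satisfy
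$|b-a'|\le2|a'_Y|\lsim M^d$, so each type contributes $\lsim M^{d^2}$ of
them.
\end{proof}

\bigskip\bigskip
\centerline{PART II. THE HOMOLOGICAL EQUATION}
\bigskip

In this part $h$ is a normal form. Let $\cD(w)$ be the set of all numbers
$$\iota_1(n_1+\lambda_1)+\iota_2(n_2+\lambda_2),\qquad
\iota_1,\iota_2\in\{0,1,-1\},$$
where $\lambda_j$ is an eigenvalue of $G(w)$ on $E_{n_j}$. We say that $w$
is {\it $K$-non-resonant} for $h$ if
\begin{equation}\label{mel}
\dist\big(\ip{k,\om(w)},\cD(w)\big)\ge K^{-\tau}
\qquad\text{for all } k\in\Z^\cA,\ 0<|k|\le K .
\end{equation}
These $w$ form a closed set. The other $w$ are {\it $K$-resonant}.

\section{Small divisor estimates}\label{s4}

\subsection{Spectral measures}
For each scale $l$ define a measure on $\R$ by
$$\mathfrak m_{l,w}(I)=\sum_{b\in\cB_l}\|\one_I(G(w))e_b\|^2 .$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{hs}
\|\one_I(G(w))\psi\|^2\le\mathfrak m_{l,w}(I)\,\|\psi\|^2
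\quad\text{if $\psi$ is supported in $\cB_l$.}
\end{equation}

\begin{Lem}\label{l41}
Let $h$ be $K^{-\tau}$-conjugate at $w$, and let $\lambda_1,\lambda_2$ be
eigenvalues of $G=G(w)$. Then there is an $l$ such that
$$\mathfrak m_{l,w}(I_j)\ge\tfrac14,\qquad
I_j=[\lambda_j-N_l^{-1/2},\lambda_j+N_l^{-1/2}],\quad j=1,2 .$$
\end{Lem}

\begin{proof}
Take unit eigenvectors $\psi_j\in E_{n_j}$. Consider the mass of
$|\psi_1|^2+|\psi_2|^2$ on the points which are not $l$-regular. By
\eqref{few}, its sum over the $4d+4$ scales is at most $2(d+1)$. So for
some $l$ this mass is at most $\frac12$. We fix such an $l$, put $N=N_l$,
and drop the index $j$.

The support of $\psi$ contains an $l$-regular point, so $n\le M_l$ or
$n\ge2N$. In the first case $\psi$ is supported in $\cB_l$, and \eqref{hs}
gives $\mathfrak m_{l,w}(I)\ge1$.

Let $n\ge2N$. Put $v=P_n\psi$ and $y=(\cK_n-\lambda)v$. By \eqref{inter},
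$$\|v-\psi\|\lsim\sqrt\ep,\qquad \|y\|\lsim N^{-1}.$$
For a regular block $S\subset\Sigma_n$ take $n'$ and $c$ from Proposition
\ref{p31}. Let $T_S:\ell^2(\Sigma_n)\to\ell^2(\Sigma_{n'})$ be restriction
to $S$ followed by translation by $c$. The matrix element of $A_K$ between
$e_b$ and $e_{b'}$ depends only on $b-b'$, and it vanishes if $|b-b'|>K$.
So (i) and (ii) give the exact relation
$$\cK_{n'}T_S=T_S\cK_n .$$
By (ii) and (iii), $T_S\psi$ belongs to $E_{n'}$ and is supported in
$\cB_l$.

Now let $\psi_S=P_{n'}^*T_Sv\in E_{n'}$. Since $\cK_{n'}$ is symmetric,
$$(G-\lambda)\psi_S=P_{n'}^*T_Sy-(\cK_{n'}P_{n'}-P_{n'}G)^*\,T_Sv .$$
Hence \eqref{inter}, this time for $n'$, gives
\begin{align*}
\|(G-\lambda)\psi_S\|&\lsim\|T_Sy\|+N^{-1}\|T_Sv\|,\\
\|\psi_S-T_S\psi\|&\lsim\|T_S(v-\psi)\|+\sqrt\ep\,\|T_Sv\| .
\end{align*}
By the spectral theorem,
$$\|(1-\one_I(G))T_S\psi\|\le\|\psi_S-T_S\psi\|
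+N^{1/2}\|(G-\lambda)\psi_S\| .$$
We square this and sum over the regular blocks. They are disjoint, so
$$\sum_S\|(1-\one_I(G))T_S\psi\|^2\lsim\ep+N^{-1},$$
and the sum is at most $\frac14$. By the choice of $l$ we have
$\frac12\le\sum_S\|T_S\psi\|^2\le1$. Therefore, by \eqref{hs},
\[
\tfrac14\le\sum_S\|\one_I(G)T_S\psi\|^2\le\mathfrak m_{l,w}(I).\qedhere
\]
\end{proof}

\subsection{The measure of the resonant set}

\begin{Prop}\label{p42}
Let $h$ be a normal form. The set of $K$-resonant $w$ at which $h$ is
$K^{-\tau}$-conjugate has outer measure at most $K^{-1}$.
\end{Prop}

\begin{proof}
For $w$ in this set there are $0<|k|\le K$, $n\in\Z$, $\iota_1,\iota_2$ and
eigenvalues $\lambda_1,\lambda_2$ of $G(w)$ such that
$$|\ip{k,\om(w)}+n+\iota_1\lambda_1+\iota_2\lambda_2|<K^{-\tau}.$$
Since $G(w)$ and $\om(w)$ are bounded, $|n|\lsim K$. Consider the
self-adjoint operator
$$H(w)=\ip{k,\om(w)}+n+\iota_1\,G(w)\otimes1+\iota_2\,1\otimes G(w)$$
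on $\ell^2(\cL)\otimes\ell^2(\cL)$. Take $l,I_1,I_2$ from Lemma \ref{l41}
and put $y=3N_l^{-1/2}$. Then
$\one_{[-y,y]}(H)\ge\one_{I_1}(G)\otimes\one_{I_2}(G)$, so
\begin{equation}\label{big}
\sum_{b,b'\in\cB_l}\|\one_{[-y,y]}(H(w))\,e_b\otimes e_{b'}\|^2
\ge\tfrac1{16}.
\end{equation}

Now fix $k,n,\iota_1,\iota_2,l$ and let $w$ vary. On a line
$w=w_0+tk/|k|$ the function $H/|k|-t$ has Lipschitz constant
$O(\sqrt\ep)$, by \eqref{nf}. By Lemma \ref{lA} and Fubini's theorem, the
integral of each term of \eqref{big} over $|w|\le C+1$ is $\lsim y^{1/2}$.
The set $\cB_l$ does not depend on $w$. So the part of this ball where
\eqref{big} holds has measure
$$\lsim(\#\cB_l)^2N_l^{-1/4}\lsim M_l^{6d^2-\tau_0/4}\le K^{-\#\cA-3}.$$
There are $\lsim K^{\#\cA+1}$ choices of $k,n,\iota_1,\iota_2,l$. The total
measure is therefore $\lsim K^{-2}$.
\end{proof}

\section{The homological equation}\label{s5}

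\subsection{Norms}
We consider Hamiltonians $g$ which depend on $w\in\R^\cA$, and for which
$X_g$ is a $C^1$-function of $w$ with values in the bounded holomorphic
vector fields on $\cO_\theta$. We put
$$|g|_\theta=\sup_{\cO_\theta\times\R^\cA}\big(|X_g|+|\p_wX_g|\big).$$
Let $\frac12\le\theta-\delta<\theta\le1$. The following are the usual
consequences of Cauchy's formula.

{\it Truncations.} Each homogeneous part of $g$ is a Fourier coefficient of
$t\mapsto g(\ph,e^{2it}r,e^{it}\zeta)$, so $|Jg|_\theta\le3|g|_\theta$. The
$k$-th Fourier mode $g_k$ of $g$ in $\ph$ satisfies
$|g_k|_\theta\le|g|_\theta$ and
$|g_k|_{\theta-\delta}\le e^{-\rho\delta|k|}|g|_\theta$. Hence
\begin{equation}\label{trunc}
\begin{aligned}
|J_Kg|_\theta&\lsim K^{\#\cA}|Jg|_\theta,\\
|(J-J_K)g|_{\theta-\delta}&\lsim
\delta^{-\#\cA}e^{-\rho\delta K/2}|Jg|_\theta .
\end{aligned}
\end{equation}

{\it Poisson brackets.} Let $\{g,s\}=dg\cdot X_s$. Its vector field is
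$dX_g\cdot X_s-dX_s\cdot X_g$, so
\begin{equation}\label{br}
|\{g,s\}|_{\theta-\delta}\lsim\delta^{-1}|g|_\theta|s|_\theta .
\end{equation}

{\it Flows.} Let $\delta$ be small and $|s|_\theta\le\delta^2$. For
$|t|\le1$ the flow $X_s^t$ maps $\cO_{\theta-\delta}$ symplectically into
$\cO_\theta$ and moves points by at most $\sup|X_s|$. The vector field of
$g\circ X^t_s$ is $(dX_s^t)^{-1}X_g\circ X_s^t$, so
\begin{equation}\label{flow}
|g\circ X_s^t|_{\theta-\delta}\lsim|g|_\theta .
\end{equation}

\subsection{The solution}
For a jet $q$, let $[q]$ be its average over the translations of $\ph$ and
the rotations $z\mapsto e^{it(\Lambda+1)}z$, $0\le t\le2\pi$. These maps are
symplectic isometries of $\cO_\theta$, so $|[q]|_\theta\le|q|_\theta$. If
$q$ is real, then
\begin{equation}\label{av}
[q]=\ip{\tilde\om,r}+\ip{\tilde Gz,z},\qquad
|\tilde\om|_{C^1}+\|\tilde G\|_{C^1}\lsim|[q]|_\theta ,
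\end{equation}
where $\tilde G$ is Hermitian and preserves every $E_n$.

The flow of $h$,
$$X_h^t(\ph,r,z)=(\ph+t\om,\ r,\ e^{it\Lambda}e^{itG}z),$$
also consists of symplectic isometries of the complex domain $\cO_\theta$.
Fix a real Schwartz function $\chi$ such that
$\hat\chi(x)=\int\chi(v)e^{ixv}dv$ equals $1$ at $x=0$ and vanishes for
$|x|\ge1$. For $0<\kappa\le1$ and for {\it every} $w$ we define
\begin{equation}\label{S}
\cS_\kappa q=-\int_\R\chi(v)\int_0^{v/\kappa}(q-[q])\circ X_h^t\,dt\,dv ,
\end{equation}
the integral being taken pointwise. The operator $\cS_\kappa$ preserves
reality, degrees and Fourier modes in $\ph$.

For a fixed $w$, choose an eigenbasis of $G$ in each $E_n$ and expand $q$
in monomials in $e^{\pm i\ph_a}$, $r$ and the corresponding coordinates of
$z,\bar z$. Composition with $X_h^t$ multiplies a monomial by $e^{ixt}$,
where $x\in\ip{k,\om}+\cD(w)$ if the monomial belongs to the mode $k$. We
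call $x$ its {\it frequency}.

\begin{Prop}\label{p51}
Let $q$ be a jet and $s=\cS_\kappa q$.
\begin{itemize}
\item[(i)] For each $w$,
$\sup_{\cO_\theta}|X_s|\lsim\kappa^{-1}\sup_{\cO_\theta}|X_q|$. Moreover
$$|s|_{\theta-\delta}\lsim\delta^{-1}\kappa^{-2}|q|_\theta .$$
\item[(ii)] Suppose that, at $w$, all frequencies $x$ of $q-[q]$ satisfy
$|x|\ge\kappa$. Then $s$ is obtained by dividing each monomial of $q-[q]$
by $ix$, and
$$\{h,s\}=[q]-q .$$
\item[(iii)] The frequencies of $q-[q]$ with $k=0$ satisfy $|x|\ge C'/2$.
In particular (ii) applies with $\kappa=K^{-\tau}$ if $q=J_Kq$ and $w$ is
$K$-non-resonant.
\end{itemize}
\end{Prop}

\begin{proof}
Composition with $X^t_h$ preserves the sup-norm of a Hamiltonian vector
field. Since $\Lambda$ does not depend on $w$, and
$\|\p_we^{itG}\|\le|t|\|\p_wG\|$, a Cauchy estimate gives
$$|q\circ X_h^t|_{\theta-\delta}\lsim(1+|t|/\delta)|q|_\theta .$$
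Inserting these two facts in \eqref{S} proves (i).

By continuity it suffices to prove (ii) for finitely supported $\zeta$,
where we may work monomial by monomial. For $|x|\ge\kappa$,
$$-\int\chi(v)\int_0^{v/\kappa}e^{ixt}\,dt\,dv
=\frac{1-\hat\chi(x/\kappa)}{ix}=\frac1{ix},$$
and $\{h,\cdot\}=-\{\cdot,h\}$ multiplies the monomial by $-ix$.

For $k=0$ the frequencies of $q-[q]$ are, up to sign, $n_1+\lambda_1$,
$n_1+\lambda_1+n_2+\lambda_2$, and $n_1+\lambda_1-n_2-\lambda_2$ with
$n_1\ne n_2$. By \eqref{nf}, $n_j+\lambda_j$ is within $\sqrt\ep$ of some
$\Omega_a$ with $|a|^2=n_j$. So (iii) follows from \eqref{gap}.
\end{proof}

\bigskip\bigskip
\centerline{PART III. KAM}
\bigskip

The iteration is defined for all $w\in\R^\cA$, so no extension in the
parameter is needed. The non-resonance conditions serve only to show that
each step is a conjugacy.

\section{Proof of the theorem}\label{s6}

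Let $\nu_0=(1+3|f|_1)\ep$. Then $|\ep f|_1\le\nu_0$ and
$|J(\ep f)|_1\le\nu_0$.

\subsection{One step}

\begin{Prop}\label{p61}
There is an $\alpha=\alpha(d,\#\cA)$, $0<\alpha\le\frac1{10(\tau+1)}$, such
that the following holds for small $\ep$. Let $0<\nu\le\nu_0$ and
$\frac34\le\theta\le1$, and put
$$K=\nu^{-\alpha},\qquad\delta=K^{-1/2},\qquad\theta_+=\theta-8\delta .$$
Let $h$ be a normal form, let $\cS=\cS_\kappa$ with $\kappa=K^{-\tau}$, and
let $g$ be real with
$$|g|_\theta\le3\nu_0,\qquad|Jg|_\theta\le\nu .$$
Then there are real jets $q,s$ and a real $g_+$ such that
\begin{itemize}
\item[(i)] $|s|_{\theta-5\delta}\le\nu^{9/10}$ and
$|Jg_+|_{\theta_+}\le\nu^{3/2}$;
\item[(ii)] each of $[q]-[Jg]$, $s-\cS J_Kg$ and $g_+-(g-Jg)$ has norm
$|\cdot|_{\theta_+}$ at most $\nu_0\nu^{9/10}$;
\item[(iii)] if $w$ is $K$-non-resonant for $h$, then on $\cO_{\theta_+}$
$$(h+g)\circ X_s^1=h+[q]+g_+ .$$
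\end{itemize}
\end{Prop}

\begin{proof}
Consider the linear operator
$$\cN q=J_K\{g-Jg,\cS q\}$$
on jets. All terms of $g-Jg$ have degree $\ge3$, and the bracket lowers the
total degree by $2$. So $\cN$ raises the lowest degree by at least one, and
$\cN^3=0$. Put
$$q=(1+\cN+\cN^2)J_Kg,\qquad s=\cS q,\qquad \tilde g=\{g-Jg,s\}.$$
Then $q=J_Kg+\cN q=J_K(g+\tilde g)$. With $y=[q]-q+\{g,s\}$, define
$$g_+=g-q+\{g,s\}+\int_0^1(1-t)\{y,s\}\circ X_s^t\,dt .$$
If $w$ is $K$-non-resonant, then $y=\{h+g,s\}$ by Proposition \ref{p51},
and (iii) is Taylor's formula for $t\mapsto(h+g)\circ X^t_s$. For every $w$
we have
\begin{gather*}
g_+=(g-Jg)+(\tilde g-J\tilde g)+R,\\
R=(J-J_K)(g+\tilde g)+\{Jg,s\}+\int_0^1(1-t)\{y,s\}\circ X_s^t\,dt ,
\end{gather*}
and in particular $Jg_+=JR$.

Let $K^*$ stand for powers of $K$ whose exponents depend only on $\tau$ and
$\#\cA$. Finitely many will occur, and we choose $\alpha$ so small that
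each is at most $\nu^{-1/10}$. By Proposition \ref{p51}(i), \eqref{trunc}
and \eqref{br}, one application of $\cN$ costs $2\delta$ in the domain and
a factor $K^*\nu_0$ in the norm. Also $|J_Kg|_\theta\le K^*\nu$. Hence
\begin{gather*}
|q|_{\theta-4\delta}+|s|_{\theta-5\delta}+|y|_{\theta-6\delta}\le K^*\nu,\\
|q-J_Kg|_{\theta-4\delta}+|s-\cS J_Kg|_{\theta-5\delta}
+|\tilde g|_{\theta-6\delta}\le K^*\nu_0\nu .
\end{gather*}
In particular $|s|_{\theta-5\delta}\le\nu^{9/10}\le\delta^2$, so the flow
used above is defined. By \eqref{trunc}--\eqref{flow},
$$|R|_{\theta_+}\le K^*\big(\nu e^{-\rho\sqrt K/2}+\nu^2\big)
\le K^*\nu^2,$$
because $e^{-\rho\sqrt K/2}\le K^{-1/\alpha}=\nu$ for small $\ep$. Since
$\nu\le\nu_0$ and $[J_Kg]=[Jg]$, these bounds give (i) and (ii).
\end{proof}

\subsection{The infinite induction}\label{ss62}
Define
$$\nu_{j+1}=\nu_j^{3/2},\quad K_j=\nu_j^{-\alpha},\quad
\theta_0=1,\quad\theta_{j+1}=\theta_j-8K_j^{-1/2}.$$
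For small $\ep$ all $\theta_j$ exceed $\frac34$. Start from $h^0=h_w$ and
$g^0=\ep f$. Given $h^j$ and $g^j$, apply Proposition \ref{p61} with
$\nu_j,\theta_j$. It yields $q^j$, $s^j$ and $g^{j+1}$, and we put
$h^{j+1}=h^j+[q^j]$. Then $|Jg^{j+1}|_{\theta_{j+1}}\le\nu_{j+1}$ and
\begin{equation}\label{incr}
|h^{j+1}-h^j|_{\theta_{j+1}},\ |g^{j+1}-g^j|_{\theta_{j+1}}
\le\nu_j+\nu_0\nu_j^{9/10}.
\end{equation}
The right-hand sides have sum at most $2\nu_0$. So
$|g^{j+1}|_{\theta_{j+1}}\le3\nu_0$ and, by \eqref{av}, $h^{j+1}$ satisfies
\eqref{nf}, even with $O(\ep)$ in place of $\sqrt\ep$. The induction
therefore continues for all $j$.

The maps
$\Phi_j=X^1_{s^0}\circ\dots\circ X^1_{s^{j-1}}:\cO_{\theta_j}\to\cO_1$,
with $\Phi_0=\id$, satisfy
$$|\Phi_j-\id|\le\sum_{i<j}\nu_i^{9/10}\lsim\ep^{9/10}.$$

\smallskip
{\it The parameters.} Let $W_j$ be the closed set of all $|w|\le C+1$ which
are $K_i$-non-resonant for $h^i$ for every $i<j$. For $w\in W_j$,
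\begin{equation}\label{step}
(h_w+\ep f)\circ\Phi_j=h^j+g^j .
\end{equation}
Since $\nu_j\le K_j^{-\tau}$, the normal form $h^j$ is
$K_j^{-\tau}$-conjugate at each point of $W_j$. Proposition \ref{p42} gives
$\Leb(W_j\setminus W_{j+1})\le K_j^{-1}$. So $W_\infty=\bigcap W_j$
satisfies
$$\Leb(W_0\setminus W_\infty)\le\sum_j\nu_j^\alpha\lsim\ep^\alpha .$$

\smallskip
{\it The limit.} By a Cauchy estimate,
$|\Phi_{j+1}-\Phi_j|\lsim\nu_j^{9/10}$ on $\cO_{2/3}$. Hence $\Phi_j$
converges there to a real analytic symplectic map $\Phi$. On $\cO_{1/2}$ it
is $O(\ep^{9/10})$-close to the identity in $C^1$, so it is a diffeomorphism
onto its image. By \eqref{incr}, $h^j$ converges to a normal form
$$h^\infty=\ip{\om_\infty(w),r}+\ip{(\Lambda+G_\infty(w))z,z},\qquad
|\om_\infty-\id|_{C^1}\lsim\ep,$$
and $g^j$ converges to a function $\ep f'$ with $|f'|_{3/4}\lsim1$ and
$Jf'=0$. Thus $f'=O(|r|^2+|r|\|\zeta\|_m+\|\zeta\|_m^3)$ on $\cO_{1/2}$.
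For $w\in W_\infty$ the limit of \eqref{step} is
$$(h_w+\ep f)\circ\Phi=h^\infty+\ep f' .$$
If $Q_1+iQ_2$ is the complex conjugate of $\Lambda+G_\infty$, then the
quadratic part of $h^\infty$ has the form stated in Theorem \ref{tA}.

The map $\om_\infty$ is a $C^1$-diffeomorphism of $\R^\cA$. Let $\om'$ be
its inverse, and put $U'=U\cap\om_\infty(W_\infty)$. Then
$|\om'-\id|_{C^1}\lsim\ep$. Moreover
$U\setminus U'\subset\om_\infty(W_0\setminus W_\infty)$, so
$\Leb(U\setminus U')\lsim\ep^\alpha$. Taking $w=\om'(\om)$ we obtain all of
Theorem \ref{tA}, except that so far $\Phi-\id$ is only $O(\ep^{9/10})$.

\begin{Rem}
Let $\om\in U'$ and $k\ne0$, and take the first $j$ with $K_j\ge|k|$. By
\eqref{incr}, the divisors of $h^j$ and $h^\infty$ for this $k$ differ by
$O(K_j\nu_j^{9/10})$, which is less than $\frac12K_j^{-\tau}$. So the set
$\cD_\infty$ of the limiting normal form satisfies
\begin{equation}\label{limit}
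\dist(\ip{k,\om},\cD_\infty)\ge\tfrac12\max(K_0,|k|^{3/2})^{-\tau}.
\end{equation}
\end{Rem}

\subsection{The constant $\beta$}\label{ss63}
The steps $j\ge1$ move points by at most
$\sum_{j\ge1}\nu_j^{9/10}\lsim\ep$. By Proposition \ref{p61}(ii), $s^0$
differs from $\cS J_{K_0}(\ep f)$ by $O(\ep)$. It remains to bound the
vector field of this last function on $\cO_{3/4}$.

Let $\cD_0=\{0,\pm\Omega_a,\pm\Omega_a\pm\Omega_b:a,b\in\cL\}$ be the set
$\cD$ of $h^0$, and put
$$\gamma(\om)=\min\Big(1,\ \inf_{k\ne0}|k|^\tau
\dist(\ip{k,\om},\cD_0)\Big).$$
This number does not depend on $\ep$. Apply Proposition \ref{p42} with
$\ep=0$, $h=h^0$, $\Phi=\id$ and $K=2^j$. By the Borel--Cantelli lemma,
almost every $\om\in U$ is $2^j$-non-resonant for $h^0$ for all large $j$,
and then $\gamma(\om)>0$. We remove the null set $\{\gamma=0\}$ from $U'$.

Let $\om\in U'$, $w=\om'(\om)$ and $0<|k|\le K_0$. Since $w-\om=O(\ep)$ and
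$w\in W_1$,
$$|\ip{k,w-\om}|\le K_0^{-\tau}\le\dist(\ip{k,w},\cD_0).$$
Consequently
$$\dist(\ip{k,w},\cD_0)\ge\tfrac12\dist(\ip{k,\om},\cD_0)
\ge\tfrac12\gamma(\om)|k|^{-\tau}=:\kappa_k .$$
For $k=0$ put $\kappa_0=\min(1,C'/2)$. By Proposition \ref{p51}(ii)--(iii),
the operators $\cS$ and $\cS_{\kappa_k}$ agree, at this $w$, on the $k$-th
mode of $J_{K_0}(\ep f)$. So Proposition \ref{p51}(i) bounds the vector
field in question by a constant times
$$\sum_{k}\kappa_k^{-1}e^{-\rho|k|/4}\,\ep\lsim\frac{\ep}{\gamma(\om)} .$$
Thus we may take $\beta=\mathrm{const}/\gamma(\om)$. This completes the
proof of Theorem \ref{tA}. \qed

\begin{Rem}
Take $F=\Re(\bar ue_a)$ with $a\in\cA$. Then
$-i\dot u_a=\om'_au_a+\ep/2$, so $u_a$ moves on circles centered at
$-\ep/(2\om_a')$. An invariant torus $\beta\ep$-close to the unperturbed
one can exist only if $|\om'_a|\gtrsim1/\beta$. A bound for $\beta$ uniform
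in $\om$ would therefore exclude a strip whose width does not tend to zero
with $\ep$.
\end{Rem}

\appendix
\section{Spectral averaging}

\begin{Lem}\label{lA}
Let $H(t)=t+B(t)$, where the $B(t)$ are bounded self-adjoint operators on a
Hilbert space and $\|B(t)-B(s)\|\le2^{-12}|t-s|$. Then for every unit
vector $e$, every interval $I$ of length $1$ and every $0<y\le1$,
$$\int_I\|\one_{[-y,y]}(H(t))e\|^2\,dt\le2^7y^{1/2}.$$
\end{Lem}

\begin{proof}
Let
$$\Theta(y)=\int_Iy\,\|(H(t)+iy)^{-1}e\|^2\,dt .$$
Clearly $\Theta(1)\le1$. We show that $\Theta(y)\le2^6\Theta(\ell)$ when
$\ell=2^{-12j}$, $j\ge0$, and $y=2^{-12}\ell$.

Divide $I$ into intervals of length $\ell$. Let $I'$ be one of them, and let
$s,t\in I'$. Since $\|B(t)-B(s)\|\le y$, the resolvent identity gives
$$\|(H(t)+iy)^{-1}e\|\le2\,\|(H(s)+t-s+iy)^{-1}e\| .$$
For every real $x$,
$$\int_{-\ell}^{\ell}\frac{y\,dv}{(x+v)^2+y^2}
\le\frac{16\,\ell^2}{x^2+\ell^2}.$$
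Indeed, the left side is at most $\pi$, which suffices for $|x|\le2\ell$,
and it is at most $8\ell^2/x^2$ for $|x|>2\ell$. By the spectral theorem
for $H(s)$,
$$\int_{I'}y\,\|(H(t)+iy)^{-1}e\|^2\,dt
\le2^6\ell^2\,\|(H(s)+i\ell)^{-1}e\|^2 .$$
Averaging over $s\in I'$ and summing over $I'$ we get
$\Theta(y)\le2^6\Theta(\ell)$.

It follows that $\Theta(y)\le y^{-1/2}$ for all $y=2^{-12j}$. Since
$\one_{[-y,y]}(x)\le2y^2/(x^2+y^2)$, the integral in the lemma is at most
$2y\Theta(y)\le2y^{1/2}$ for these $y$. A general $y$ is rounded up to the
next such value, at the cost of a factor $2^6$.
\end{proof}

\end{document}
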